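# Rigid Rotation and Blockade of Superexchange Chains in Spin-Orbit Coupled Clock Spectroscopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a three-dimensional optical lattice clock, vacancies cut the atoms into short chains whose superexchange dynamics dephase the clock signal. The dependence of this signal on the chain length $L$ has so far been obtained numerically, or perturbatively for drives weaker than the many-body gap. We give a rigorous theory for weak drives at every $L$. When the Rabi frequency $\Omega$ is small compared with the superexchange rate $V$, a chain with arbitrary positive couplings rotates as a single spin. The error bound is explicit, requires no gap, and is uniform in $L$ and in the dark time. It gives closed-form Rabi and Ramsey signals for any thermal distribution of chains. It also gives a chirped pulse, from the ordinary clock beam, that brings the Ramsey contrast arbitrarily close to one at all dark times for generic spin-orbit phase. Finally, for slowly varying couplings we show that Rabi oscillations end at $L\sim V/\Omega$. Chains with $V/\Omega\ll L\ll(V/\Omega)^2$ stay almost unexcited under resonant driving for exponentially long times.

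## I. Introduction

A Fermi-degenerate lattice clock interrogates many atoms at one atom per site. At the lattice depths that favor long coherence times, neighboring atoms interact by superexchange. The clock laser imprints a different phase on each site, so this interaction is visible in spectroscopy, and it has been observed to modulate the Ramsey contrast [1].

Mamaev, Rey and Milner [2] modeled such a clock as a thermal mixture of independent spin chains. They solved the Ramsey problem analytically for $L\le3$ and numerically for $L\le16$. Their Rabi signals depend erratically on $L$ and on the spin-orbit phase $\phi$. They left a prediction for general $L$ and $\phi$ open, and they expected very long chains not to oscillate, apart from possible revivals.

The closest analytic work is by Hernández Yanes *et al.* [3,4]. For a uniform open chain they derived an effective collective-spin Hamiltonian, made of the chain-averaged laser field and a second-order twisting term. Their expansion requires $\Omega\ll V[1-\cos(\pi/L)]$, that is, $L\ll\sqrt{V/\Omega}$. Many-body gap protection [5] and general error bounds for constrained dynamics [6] also rely on a gap. Known ways of removing the spin-orbit phase change the lattice spacing [7] or use further excitation beams [8].

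In this work we replace the gap by an energy estimate and obtain three results.

1. The chain-averaged field governs the collective spin for every length, with any positive couplings and any weak pulse shape.
2. Slow pulses from a single beam remove the decay of the Ramsey contrast with dark time, and chirping them removes its dependence on $L$.
3. Rabi oscillations persist far beyond the gap condition, up to $L\sim V/\Omega$. Beyond that length they are blocked by an energy barrier.

The paper is organized as follows. Section II defines the model and Sec. III states the basic bound. Sections IV and V treat Ramsey and Rabi spectroscopy, and Sec. VI averages over chain lengths. Derivations are in the Appendices.

## II. 3D optical lattice setup

We adopt the model of Ref. [2], with $\hbar=1$. Atoms tunnel at rate $t_z$ along the direction $z$ of the clock beam and repel on site with energy $U\gg t_z$. The trap pins the vacancies, so each uninterrupted chain of $L$ atoms evolves independently. In the frame where the laser carries the phase $\phi$,

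$$
\hat H(t)=-\hat K+\Omega(t)\sum_{j=1}^L\mathbf e_j\cdot\hat{\mathbf s}_j+\Delta(t)\hat S^z,\qquad \hat K=\sum_{j=1}^{L-1}V_j\hat\Pi_j. \tag{1}
$$

Here $\hat\Pi_j=\frac14-\hat{\mathbf s}_j\cdot\hat{\mathbf s}_{j+1}$ projects onto the singlet of bond $j$, and $\hat{\mathbf S}=\sum_j\hat{\mathbf s}_j$. The laser has real amplitude $\Omega$, detuning $\Delta$ and local axis $\mathbf e_j=(\sin\phi j,\cos\phi j,0)$.

The couplings are $V_j=4t_z^2U/(U^2-\epsilon_j^2)$, where $\epsilon_j$ is the potential step across the bond. We assume $V_j\ge V>0$, which holds on the side $|\epsilon_j|<U$ of the tunneling resonance. We write $\kappa=|\sin(\phi/2)|$ and assume $\kappa\neq0$. For strontium, $\phi\approx7\pi/6$.

All atoms start in the ground clock state, $|{\Downarrow}\rangle=|{\downarrow\cdots\downarrow}\rangle$. The measured quantity is the excitation fraction $P_L=\langle\hat n\rangle/L$, with $\hat n=\hat S^z+L/2$.

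## III. Superexchange interactions

The average of the laser axis over a chain is $F_L\bar{\mathbf e}$, where $\bar{\mathbf e}$ is the axis at the midpoint $j=(L+1)/2$ and

$$
F_L=\frac{\sin(L\phi/2)}{L\sin(\phi/2)}. \tag{2}
$$

This is the first-order coefficient of Ref. [3]. We compare the chain with one spin in the averaged field:

$$
\dot{\mathbf m}=\mathbf B\times\mathbf m,\qquad \mathbf B=F_L\Omega\,\bar{\mathbf e}+\Delta\,\mathbf z,\qquad\mathbf m(0)=-\mathbf z. \tag{3}
$$

The remainder of the laser field is measured by

$$
\chi=\frac1L\sum_{j=1}^{L-1}\frac{|\mathbf G_j|^2}{V_j},\qquad \mathbf G_j=\sum_{i\le j}(\mathbf e_i-F_L\bar{\mathbf e}). \tag{4}
$$

This quantity stays bounded as $L$ grows. Indeed $\mathbf e_j=\mathbf a_j-\mathbf a_{j-1}$ with

$$
\mathbf a_j=\frac{\big(-\cos\phi(j+\tfrac12),\ \sin\phi(j+\tfrac12),\ 0\big)}{2\sin(\phi/2)}. \tag{5}
$$

Therefore $\mathbf G_j=\mathbf a_j-(1-j/L)\mathbf a_0-(j/L)\mathbf a_L$ has length at most $1/\kappa$, and

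$$
\chi\le\frac1{\kappa^2V}\quad\text{for every }L. \tag{6}
$$

For a piecewise smooth pulse sequence define

$$
A=\int|\Omega|\,dt,\qquad \Lambda=\int\big(|\dot\Omega|+|\Omega|\,|\mathbf B|\big)\,dt. \tag{7}
$$

Every jump of $\Omega$, including switching on and off, contributes its size to $\Lambda$.

**Theorem 1 (rigid rotation).** *For every $L$ and all couplings $V_j>0$, at all times during the sequence,*

$$
\Big|\frac2L\langle\hat{\mathbf S}\rangle-\mathbf m\Big|\le8\chi A\Lambda,\qquad\Big|P_L-\frac{1+m_z}2\Big|\le4\chi A\Lambda. \tag{8}
$$

The proof is in Appendix A. It uses the fact that the nonuniform part of the drive can exert a torque only through bonds that contain singlets, while energy balance keeps the singlet density of order $(\Omega/V)^2$.

If a fixed sequence is stretched in time at fixed pulse areas, the error vanishes as $\Omega/V$, uniformly in $L$. Intervals with the laser off contribute nothing to $A$ or $\Lambda$.

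The proof also applies to any connected graph of positive couplings. One replaces $\mathbf G_j$ by bond currents whose divergence is the laser axis minus its average. For a filled rectangular box, the currents of Eq. (4) can be used in every column, so Eqs. (6) and (8) hold with arbitrary positive transverse superexchange.

## IV. Ramsey contrast decay

Consider an opening pulse, a dark time $T$ during which a phase $\vartheta=\int\Delta\,dt$ accumulates, and a closing pulse. We take the closing pulse to be the opening pulse reversed in time, with the signs of $\Omega$ and $\Delta$ reversed. For the spin in Eq. (3) it is the inverse rotation. If the opening pulse leaves that spin with polarization $m_z^*$, its final excitation probability is

$$
\big[1-(m_z^*)^2\big]\sin^2(\vartheta/2). \tag{9}
$$

We define the contrast as $C_L=P_L|_{\vartheta=\pi}-P_L|_{\vartheta=0}$.

For resonant square pulses of area $\theta$ we have $m_z^*=-\cos(F_L\theta)$, $A=2\theta$ and $\Lambda=2\Omega(2+|F_L|\theta)$. Theorem 1 then gives, for all $T$,

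$$
\big|P_L-\sin^2(F_L\theta)\sin^2(\vartheta/2)\big|\le16\chi\Omega\theta\,(2+|F_L|\theta). \tag{10}
$$

With slow pulses the fringe therefore does not decay with dark time, up to an error of order $\Omega/V$.

This differs sharply from the fast pulses of Refs. [1,2]. There a two-atom chain has fringe amplitude $\cos^2(\phi/2)+\sin^2(\phi/2)\cos V_1T$, whose average is only $0.07$ at $\phi=7\pi/6$. The table below evaluates the limit $\Omega/V\to0$ at the same phase. A single choice, $\theta=5\pi/2$, gives contrast of at least $0.8$ for $L=1,2,3,4$ and $6$.

| $L$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\lvert F_L\rvert$ | 1 | 0.259 | 0.244 | 0.224 | 0.054 | 0.173 |
| Contrast $\sin^2(5\pi F_L/2)$ | 1 | 0.80 | 0.89 | 0.96 | 0.17 | 0.95 |
| Inversion area $\pi/\lvert F_L\rvert$ | $\pi$ | $3.9\pi$ | $4.1\pi$ | $4.5\pi$ | $18.7\pi$ | $5.8\pi$ |

The remaining dependence on $L$ acts as a spread of Rabi frequencies, which an adiabatic half passage can remove [9]. Choose $0<f\le1$, $\beta\ge1$ and $\tau>0$, and use the Demkov–Kunike pulse [10]

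$$
\Omega(t)=\frac{\beta}{f\tau}\operatorname{sech}\frac t\tau,\qquad\Delta(t)=\frac\beta\tau\Big(1-\tanh\frac t\tau\Big), \tag{11}
$$

truncated to $|t|\le\tau[\pi\beta+\ln(4\beta/f)]$.

**Corollary (length-independent contrast).** *With this pulse, every chain with $|F_L|\ge f$ satisfies, at every dark time,*

$$
C_L\ge1-9e^{-2\pi\beta}-\frac{520\,\chi\beta^3}{f^2\tau}\Big(1+\frac{|F_L|}f\Big). \tag{12}
$$

Appendix B gives the derivation. The pulse requires no knowledge of the length, the position or the individual couplings of a chain.

## V. Rabi spectroscopy

For a constant resonant drive $\Omega>0$ we have $A=\Omega t$ and $\Lambda=\Omega(2+|F_L|\Omega t)$. Theorem 1 becomes

$$
\Big|P_L(t)-\sin^2\frac{F_L\Omega t}2\Big|\le4\chi\Omega^2t\,(2+|F_L|\Omega t). \tag{13}
$$

This is a prediction for all $L$ and $\phi$, and its leading term is independent of the couplings.

Equation (13) reproduces the trends reported in Ref. [2]. At $\phi=7\pi/6$, the chains $L=2,3,4$ invert near $\Omega t=4\pi$. This makes the ensemble peak at $\Omega t=3\pi$ higher than the one at $\pi$. The chain $L=5$ is almost dark because $5\phi$ is close to $6\pi$. The comparison is only qualitative, since our error bound is not small at the value $\Omega/V=0.25$ used there.

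At the inversion time $t_\pi=\pi/(|F_L|\Omega)$, Eqs. (6) and (13) give

$$
1-P_L(t_\pi)\le\frac{65}{\kappa\,|\sin(L\phi/2)|}\,\frac{\Omega L}{V}. \tag{14}
$$

Away from the zeros of $F_L$, a chain is therefore fully inverted whenever $L\ll V/\Omega$. This includes chains whose gap is much smaller than $\Omega$.

For all $L\gtrsim V/\Omega$, Eq. (13) shows that there is no signal at times $t\ll V/\Omega^2$. The averaged field would still invert such a chain at the later time $t_\pi$. The next theorem shows that this does not happen in a wide window of lengths.

**Theorem 2 (blockade).** *Let $\sin\phi\ne0$. Suppose that $V\le V_j\le2V$ and $\sum_j|V/V_{j+1}-V/V_j|\le1$. There are constants $c_1,c_2>0$, depending only on $\phi$, such that a constant resonant drive gives*

$$
P_L(t)\le c_1\Big(\frac V{\Omega L}+\frac{\Omega^2L}{V^2}\Big)\quad\text{for all}\quad0\le\Omega t\le\exp\!\Big(c_2\sqrt{VL/\Omega}\Big). \tag{15}
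$$

The hypothesis covers uniform couplings. It also covers the harmonic-trap profile of Ref. [2] whenever the couplings vary by at most a factor of two along the chain, because $1/V_j$ is then quadratic in $j$.

For $V/\Omega\ll L\ll(V/\Omega)^2$, Theorem 2 excludes both oscillations and revivals for exponentially long times. Together with Eq. (14), it places the end of Rabi oscillations at $L\sim V/\Omega$.

The physical picture is as follows. The rotating part of the laser field produces an easy axis along $z$, which is the twisting term of Ref. [3]. A long chain can then invert only by forming a domain wall of width $\sim V/\Omega$ and energy $\sim\Omega$. The uncompensated laser field at the two ends supplies an energy of the same order, but slightly too little. Appendix C proves this barrier as an operator inequality, and Appendix D bounds the tunneling through it.

## VI. Imperfect filling fraction

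Let $N_L$ be the mean number of chains of length $L$ after loading. The fraction of atoms in such chains is $q_L=LN_L/\sum_{L'}L'N_{L'}$, and the mean length is $\bar L=\sum_LLN_L/\sum_LN_L$. Since $|F_L|\le1/(\kappa L)$, we have $\sum_Lq_L|F_L|\le1/(\kappa\bar L)$.

Our bounds are uniform in $L$, so they can be averaged over any distribution of lengths and of couplings $V_j\ge V$. The total Rabi signal obeys

$$
\Big|P_{\rm total}(t)-\sum_Lq_L\sin^2\frac{F_L\Omega t}2\Big|\le\frac{4\Omega^2t}{\kappa^2V}\Big(2+\frac{\Omega t}{\kappa\bar L}\Big). \tag{16}
$$

A weak Rabi trace is thus a sum of lines at the known frequencies $|F_L|\Omega$. Their weights give the chain-length distribution wherever the lines are distinct, without a calibration of the couplings.

For the pulse of Eq. (11), at every dark time,

$$
1-C_{\rm total}\le\sum_{L:\,|F_L|<f}q_L+9e^{-2\pi\beta}+\frac{520\,\beta^3}{\kappa^2f^2V\tau}\Big(1+\frac1{\kappa f\bar L}\Big). \tag{17}
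$$

If $\phi/2\pi$ is irrational, no $F_L$ vanishes. Choosing first $f$ small, then $\beta$ large, and then $\tau$ large makes the right side arbitrarily small for any loading distribution. At exactly $\phi=7\pi/6$, only lengths divisible by 12 are lost.

## VII. Conclusions and outlook

Under weak driving, the length dependence found in Ref. [2] reduces to the factor $F_L$, with an error that is uniform in length, disorder and dark time. Superexchange then keeps the spins of each chain aligned, and a single chirped beam can recover the full Ramsey contrast. Rabi oscillations survive up to $L\sim V/\Omega$, beyond which the chains are blockaded.

These results concern the pinned-vacancy spin model, and they do not solve the fast-pulse Ramsey problem for general $L$. The constants are conservative. With superexchange rates near 1 Hz, the pulse durations certified by Eq. (17) exceed present atomic lifetimes, and the window of Theorem 2 is asymptotic. Practical pulse design will need sharper short-chain estimates or a larger $V$. Mobile vacancies, and the late-time behavior of chains with $L\gtrsim(V/\Omega)^2$, remain open.

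## Appendix A: Rigid rotation

On one bond let $|s\rangle$ be the singlet. For a real vector $\mathbf v$ define $|t_{\mathbf v}\rangle=\mathbf v\cdot(\hat{\mathbf s}_j-\hat{\mathbf s}_{j+1})|s\rangle$. These are triplet states with $\langle t_{\mathbf v}|t_{\mathbf v'}\rangle=\mathbf v\cdot\mathbf v'$. The spin difference is odd under exchange, so it only connects the singlet to the triplets:

$$
\mathbf v\cdot(\hat{\mathbf s}_j-\hat{\mathbf s}_{j+1})=|t_{\mathbf v}\rangle\langle s|+|s\rangle\langle t_{\mathbf v}|. \tag{A1}
$$

Its expectation value is at most $2|\mathbf v|\langle\hat\Pi_j\rangle^{1/2}$ in modulus. The Cauchy–Schwarz inequality then gives, in any state,

$$
\Big|\Big\langle\sum_{j=1}^{L-1}\mathbf v_j\cdot(\hat{\mathbf s}_j-\hat{\mathbf s}_{j+1})\Big\rangle\Big|\le2\Big(\sum_j\frac{|\mathbf v_j|^2}{V_j}\Big)^{1/2}\langle\hat K\rangle^{1/2}. \tag{A2}
$$

This is a quantum analog of the $H^{-1}$ estimates used for exclusion processes [11].

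Since $\mathbf G_0=\mathbf G_L=0$, summation by parts gives

$$
\hat H=-\hat K+\mathbf B\cdot\hat{\mathbf S}+\Omega\sum_j\mathbf G_j\cdot(\hat{\mathbf s}_j-\hat{\mathbf s}_{j+1}).
$$

Let $\mathcal R(t)$ be the rotation generated by Eq. (3), and move to the frame that follows it. The operator $\hat K$ is rotation invariant, so the Hamiltonian becomes $-\hat K+\hat R(t)$ with

$$
\hat R=\sum_j\boldsymbol\gamma_j\cdot(\hat{\mathbf s}_j-\hat{\mathbf s}_{j+1}),\qquad\boldsymbol\gamma_j=\Omega\,\mathcal R^{-1}\mathbf G_j.
$$

These vectors satisfy $|\boldsymbol\gamma_j|=|\Omega||\mathbf G_j|$ and $|\dot{\boldsymbol\gamma}_j|\le(|\dot\Omega|+|\Omega||\mathbf B|)|\mathbf G_j|$. We may take $\Omega$ continuous, since jumps follow as limits of steep ramps.

Initially $\langle\hat K\rangle=0$ and $\hat R=0$. Energy balance gives

$$
\langle\hat K\rangle_t=\langle\hat R\rangle_t-\int_0^t\langle\partial_{t'}\hat R\rangle\,dt'.
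$$

Let $K_*$ be the maximum of $\langle\hat K\rangle$ over the sequence. Apply Eq. (A2) to both terms, and bound $|\Omega(t)|$ by the variation of $\Omega$ after time $t$. This gives $K_*\le2\Lambda\sqrt{L\chi K_*}$, and hence

$$
K_*\le4L\chi\Lambda^2. \tag{A3}
$$

Finally, $\hat K$ conserves the total spin. For any fixed unit vector $\boldsymbol\nu$ in the rotating frame,

$$
\Big|\frac d{dt}\langle\boldsymbol\nu\cdot\hat{\mathbf S}\rangle\Big|=\Big|\Big\langle\sum_j(\boldsymbol\nu\times\boldsymbol\gamma_j)\cdot(\hat{\mathbf s}_j-\hat{\mathbf s}_{j+1})\Big\rangle\Big|\le2|\Omega|\sqrt{L\chi K_*}\le4L\chi\Lambda|\Omega|.
$$

So $\langle\hat{\mathbf S}\rangle$ stays within $4L\chi A\Lambda$ of $-L\mathbf z/2$ in this frame. Rotating back proves Theorem 1. ∎

## Appendix B: Chirped Ramsey pulses

Consider a two-level atom with Rabi frequency $\Omega_0\operatorname{sech}(t/\tau)$ and detuning $\Delta_0+\Delta_1\tanh(t/\tau)$. Its transition probability from $t=-\infty$ to $+\infty$ is [10]

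$$
\frac{\cosh(\pi\Delta_1\tau)-\cos\big(\pi\tau\sqrt{\Omega_0^2-\Delta_1^2}\big)}{\cosh(\pi\Delta_1\tau)+\cosh(\pi\Delta_0\tau)}.
$$

For Eq. (11), $\Delta_0=-\Delta_1=\beta/\tau$ and $\Omega_0=|F_L|\beta/(f\tau)$. The untruncated pulse therefore gives

$$
m_z^*=-\frac{\cos\big(\pi\beta\sqrt{F_L^2/f^2-1}\big)}{\cosh\pi\beta}.
$$

For $|F_L|\ge f$ its modulus is at most $2e^{-\pi\beta}$. Truncation changes $m_z^*$ by at most the omitted pulse area, which is at most $e^{-\pi\beta}$. Thus $(m_z^*)^2\le9e^{-2\pi\beta}$.

Using $|\mathbf B|\le|\Delta|+|F_L||\Omega|$, the two pulses together have

$$
A\le\frac{2\pi\beta}f,\qquad\Lambda\le\frac{2\beta}{f\tau}\Big(2+\pi\beta+\frac{2\beta|F_L|}f\Big).
$$

By Theorem 1, the contrast differs from $1-(m_z^*)^2$ by at most $8\chi A\Lambda$. With $\beta\ge1$ and $32\pi(2+\pi)<520$, this gives Eq. (12). The same error bound holds when $|F_L|<f$, where we use only $1-(m_z^*)^2\ge0$. Averaging gives Eq. (17). ∎

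## Appendix C: Energy barrier

Set $V=1$, $g=\Omega/(2\kappa)$ and $\mathbf g_j=\Omega\mathbf a_j$, so that $|\mathbf g_j|=g$. Constants in $O(\cdot)$ depend only on $\phi$. With the convention $\hat{\mathbf s}_0=\hat{\mathbf s}_{L+1}=0$, define

$$
\mathcal H=-\hat H=\hat K-\hat Y,\qquad\hat Y=\sum_{j=0}^L\mathbf g_j\cdot(\hat{\mathbf s}_j-\hat{\mathbf s}_{j+1}),\qquad E_0=-\frac{g^2}2\sum_{j=1}^{L-1}\frac1{V_j}.
$$

**Lemma.** *Under the hypotheses of Theorem 2, let $g$ and $g^2L$ be smaller than a constant depending on $\phi$. Put $n_0=\lceil480/g\rceil$. Every normalized state $\psi$ supported on $n_0<\hat n\le L/2$ has $\langle\mathcal H\rangle\ge E_0+0.12\,g$.*

The proof completes a square on each bond, as in classical and quantum kink bounds [12]. Here the added field depends on the configuration of the other spins.

**Step 1: bond inequality.** Let $W[\mathbf v]=|t_{\mathbf v}\rangle\langle t_{\mathbf v}|$. By Eq. (A1),

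$$
V_j\hat\Pi_j-\mathbf v\cdot(\hat{\mathbf s}_j-\hat{\mathbf s}_{j+1})+\frac{W[\mathbf v]}{V_j}=V_j\Big(|s\rangle-\frac{|t_{\mathbf v}\rangle}{V_j}\Big)\Big(\langle s|-\frac{\langle t_{\mathbf v}|}{V_j}\Big)\ge0. \tag{C1}
$$

Take $\mathbf v=\mathbf g_j+\lambda_j\mathbf z$. The coefficient $\lambda_j$ may be any real function of the $\hat s_i^z$ with $i\ne j,j+1$, since these commute with the bond. We require $|\lambda_j|\le\lambda\equiv2g/3$.

Let $d_j=\hat\Pi_j+W[\mathbf z]$ be the projector onto $s_j^z\ne s_{j+1}^z$. Then $W[\mathbf x]+W[\mathbf y]=1-d_j$ and $W[\mathbf z]\le d_j$. Expanding $W[\mathbf v]$ gives

$$
W[\mathbf g_j+\lambda_j\mathbf z]\le\frac{g^2}2-\Big(\frac{g^2}2-\lambda_j^2\Big)d_j+\mathcal O_j,
$$

$$
\mathcal O_j=g^2e^{2i\phi j}X_j+g\lambda_je^{i\phi j}X_j'+\text{h.c.},
$$

where $X_j$ and $X_j'$ are translates of two fixed two-site operators. Note that $(g^2/2-\lambda_j^2)/V_j\ge g^2/36$.

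The terms $j=0$ and $j=L$ contain a single spin. For them we use

$$
-(\mathbf g_j+\lambda_j\mathbf z)\cdot(\hat{\mathbf s}_j-\hat{\mathbf s}_{j+1})\ge-\tfrac12\sqrt{g^2+\lambda^2}.
$$

Summing over all $j$, with $D=\sum_{j=1}^{L-1}d_j$, gives

$$
\mathcal H-E_0\ge\Phi+\frac{g^2}{36}D-\sqrt{g^2+\lambda^2}-\sum_{j=1}^{L-1}\frac{\mathcal O_j}{V_j},\qquad\Phi=\sum_{j=0}^L\lambda_j(\hat s_j^z-\hat s_{j+1}^z). \tag{C2}
$$

**Step 2: choice of $\lambda_j$.** For a configuration with occupations $\nu_i=s_i^z+\frac12$ and $n=\sum_i\nu_i$, define

$$
h_j=\sum_{i\le j}\Big(\nu_i-\frac nL\Big),\qquad w=n\Big(1-\frac nL\Big),\qquad w_0=\frac{240}g.
$$

The path $h_0,\dots,h_L$ starts and ends at zero, and its upward steps total $w$. Hence $|h_j-\bar h|\le w/2$, where $\bar h=(\max h+\min h)/2$. Set

$$
\tilde\lambda_j=2\lambda\,\frac{h_j-\bar h}{\max(w,w_0)},\qquad|\tilde\lambda_j|\le\lambda.
$$

One spin flip changes each of $h_j$, $\bar h$ and $w$ by at most 1. It therefore changes $\tilde\lambda_j$ by at most $5\lambda/w_0$. Also $|\tilde\lambda_{j+1}-\tilde\lambda_j|\le2\lambda/w_0$.

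Define $\lambda_j$ as $\tilde\lambda_j$ evaluated with spins $j$ and $j+1$, where present, set to down. It is independent of those spins, and

$$
|\lambda_j-\tilde\lambda_j|\le10\lambda/w_0=g^2/36.
$$

For $n_0<n\le L/2$ we have $w\ge n/2\ge w_0$. Summation by parts gives

$$
\sum_{j=0}^L\tilde\lambda_j(s_j^z-s_{j+1}^z)=\frac{2\lambda}w\sum_{j=1}^L\Big(\nu_j-\frac nL\Big)\Big(\nu_j-\frac12\Big)=2\lambda.
$$

Since $\sum_{j=0}^L|s_j^z-s_{j+1}^z|=D+1$, on these configurations

$$
\Phi+\frac{g^2}{36}D\ge2\lambda-\frac{g^2}{36}. \tag{C3}
$$

**Step 3: oscillating terms.** Because $\sin\phi\ne0$ and $1/V_j$ has bounded variation, the partial sums of $e^{i\phi j}/V_j$ and of $e^{2i\phi j}/V_j$ are $O(1)$.

A two-site operator is translated by one site under conjugation by a product of the swaps $1-2\hat\Pi_j$ and $1-2\hat\Pi_{j+1}$. With $p_j=\|\hat\Pi_j\psi\|+\|\hat\Pi_{j+1}\psi\|$, this gives $\langle X_{j+1}-X_j\rangle=O(p_j)$.

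The same conjugation sends $\lambda_j$ to $\lambda_{j+1}+O(g^2)$, by the bounds in Step 2. Hence $\langle\lambda_{j+1}X'_{j+1}-\lambda_jX'_j\rangle=O(gp_j+g^2)$.

Summation by parts and $\sum_jp_j\le2\sqrt{L\langle\hat K\rangle}$ now yield

$$
\Big\langle\sum_j\frac{\mathcal O_j}{V_j}\Big\rangle=O\Big(g^2+g^3L+g^2\sqrt{L\langle\hat K\rangle}\Big)=O\big(g^2+g^3L+g\langle\hat K\rangle\big). \tag{C4}
$$

Equation (A2) gives $\langle\hat Y\rangle\le\frac12\langle\hat K\rangle+2g^2L+g$. Since $E_0\le0$, it follows that

$$
\langle\hat K\rangle\le2\langle\mathcal H-E_0\rangle+4g^2L+2g.
$$

Combining this with Eqs. (C2)–(C4),

$$
[1+O(g)]\,\langle\mathcal H-E_0\rangle\ge\frac{4-\sqrt{13}}3\,g-O(g^2+g^3L).
$$

As $(4-\sqrt{13})/3>0.13$, the lemma follows. ∎

## Appendix D: Blockade of long chains

We keep the notation of Appendix C. We may assume that $gL$ is large and $g^2L$ is small, since otherwise Eq. (15) is trivial for large enough $c_1$. Then $g$ is small and $L$ is large. The argument is a weighted estimate of Combes–Thomas type [13]. Related bottleneck arguments appear in Ref. [14].

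**Step 1: low-energy states are confined.** Let $M=\lfloor L/2\rfloor$. Let $Q_1$ project onto $\hat n\le n_0$, let $Q_2$ project onto $n_0<\hat n\le M$, and put $Q=Q_1+Q_2$. Write $\mathcal H_Q=Q\mathcal HQ$ and $\mathcal H_{ab}=Q_a\mathcal HQ_b$. Let $Z$ be the spectral projector of $\mathcal H_Q$, on the range of $Q$, for energies at most $E_0+0.05g$.

Choose $\alpha>0$ with $\sinh^2\alpha=0.04/(gL)$. Then $\alpha\ge0.1/\sqrt{gL}$.

The operator $\hat K$ conserves $\hat n$, and $\hat Y$ changes it by $\pm1$. So the Hermitian part of $e^{\alpha\hat n}\mathcal He^{-\alpha\hat n}$ is $\hat K-\hat Y\cosh\alpha$. This is $\mathcal H$ with $g$ replaced by $g\cosh\alpha$. By the lemma, on the range of $Q_2$ it is at least

$$
E_0\cosh^2\alpha+0.12g\ge E_0+0.1g.
$$

Consequently, for $u\ge0$ and on that range,

$$
\|e^{\alpha\hat n}e^{-u\mathcal H_{22}}e^{-\alpha\hat n}\|\le e^{-u(E_0+0.1g)}.
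$$

Since $Z$ commutes with $\mathcal H_Q$, we have $\mathcal H_{22}Q_2Z-Q_2Z\mathcal H_Q=-\mathcal H_{21}Z$. Integrating the derivative of $e^{-u\mathcal H_{22}}Q_2Ze^{u\mathcal H_Q}$ gives

$$
Q_2Z=-\int_0^\infty e^{-u\mathcal H_{22}}\,\mathcal H_{21}\,Ze^{u\mathcal H_Q}\,du.
$$

The operator $\mathcal H_{21}$ maps into the sector $\hat n=n_0+1$, and its norm is at most $\|\hat Y\|\le gL$. Therefore

$$
\|e^{\alpha(\hat n-n_0-1)}Q_2Z\|\le\frac{gL}{0.05g}=20L. \tag{D1}
$$

This has two consequences. First, by Jensen's inequality every normalized state in the range of $Z$ has

$$
\langle\hat n\rangle\le n_0+1+\frac{\ln(1+400L^2)}{2\alpha}=O(1/g), \tag{D2}
$$

where we used $L\le g^{-2}$.

Second, $\mathcal H$ leaves the range of $Q$ only through the sector $\hat n=M$, and $M-n_0-1\ge L/4$. Duhamel's formula gives

$$
\|(e^{it\mathcal H}-e^{it\mathcal H_Q})Z\|\le20\,gt\,L^2e^{-\alpha L/4}.
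$$

Here $\alpha L/4\ge\sqrt{L/g}/40$ and $\sqrt{L/g}\ge L^{3/4}$. Thus

$$
\|(e^{it\mathcal H}-e^{it\mathcal H_Q})Z\|=O(L^{-1/2})\quad\text{for}\quad\Omega t\le e^{\sqrt{L/g}/80}. \tag{D3}
$$

**Step 2: the initial state is close to the range of $Z$.** We construct a nearby product state with small energy variance. Let $\ell=\lceil L^{1/3}\rceil$ and

$$
\mathbf r_j=\Big(1-\frac j\ell\Big)_+\mathbf g_0+\Big(1-\frac{L-j}\ell\Big)_+\mathbf g_L,
$$

where $x_+=\max(x,0)$. Define vectors $\mathbf u_j$ in the $xy$ plane by setting $\mathbf u_M=0$ and

$$
V_j(\mathbf u_{j+1}-\mathbf u_j)=-2(\mathbf g_j-\mathbf r_j).
$$

The partial sums of $\mathbf g_j/V_j$ are $O(g)$. Hence $|\mathbf u_j|=O(g\ell)\ll1$ within $\ell$ sites of an end, and $|\mathbf u_j|=O(g)$ elsewhere. In particular $\sum_j|\mathbf u_j|^2=O(g^2L)$.

Let $\psi$ be the product state with Bloch vectors $\boldsymbol\mu_j=\mathbf u_j-\sqrt{1-|\mathbf u_j|^2}\,\mathbf z$. With a suitable overall phase,

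$$
\|\psi-|{\Downarrow}\rangle\|^2=O(g^2L).
$$

Its mean excitation number is less than one. Because its spins are independent, $\|(1-Q)\psi\|^2\le1/(M+1)!$.

The $z$ components obey $|\mu^z_{j+1}-\mu^z_j|=O(g)(|\mathbf u_j|+|\mathbf u_{j+1}|)$. The energy of $\psi$ is therefore

$$
E=\frac18\sum_jV_j|\boldsymbol\mu_{j+1}-\boldsymbol\mu_j|^2-\frac\Omega2\sum_j\mathbf e_j\cdot\mathbf u_j=E_0+O(g^2\ell+g^4L)\le E_0+0.01g.
$$

The vector $(\mathcal H-E)\psi$ is a sum of mutually orthogonal states, each with one spin or two adjacent spins reversed relative to the $\boldsymbol\mu_j$. The two-spin amplitudes have modulus $V_j|\boldsymbol\mu_{j+1}-\boldsymbol\mu_j|^2/8=O(g^2)$. The one-spin amplitudes have modulus $|\boldsymbol\mu_j\times\mathbf f_j|/2$, where, with $V_0=V_L=0$,

$$
\mathbf f_j=\Omega\mathbf e_j+\tfrac12V_j(\boldsymbol\mu_{j+1}-\boldsymbol\mu_j)-\tfrac12V_{j-1}(\boldsymbol\mu_j-\boldsymbol\mu_{j-1}).
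$$

By construction, the planar part of $\mathbf f_j$ is $\mathbf r_j-\mathbf r_{j-1}$. This is $O(g/\ell)$ on $2\ell$ sites and zero elsewhere. The squares of the $z$ components sum to $O(g^4L)$. Hence

$$
\|(\mathcal H-E)\psi\|^2=O(g^2/\ell+g^4L).
$$

The spectral theorem for $\mathcal H_Q$ gives

$$
\|(Q-Z)\psi\|\le\frac{\|(\mathcal H_Q-E)Q\psi\|}{0.04g}\le\frac{\|(\mathcal H-E)\psi\|+gL\|(1-Q)\psi\|}{0.04g}.
$$

Collecting these estimates,

$$
\big\||{\Downarrow}\rangle-Z\psi\big\|^2=O(g^2L+L^{-1/3}). \tag{D4}
$$

**Step 3: conclusion.** The vector $e^{it\mathcal H_Q}Z\psi$ stays in the range of $Z$, where Eq. (D2) applies. By Eqs. (D3) and (D4), the true state $e^{it\mathcal H}|{\Downarrow}\rangle$ stays within squared distance $O(g^2L+L^{-1/3})$ of it. Since $0\le\hat n/L\le1$, the triangle inequality for the seminorm $\|(\hat n/L)^{1/2}\,\cdot\,\|$ gives

$$
P_L(t)=O\Big(\frac1{gL}+g^2L+L^{-1/3}\Big).
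$$

The last term equals $(gL)^{-2/3}(g^2L)^{1/3}$, so it is at most the sum of the first two. Restoring units proves Theorem 2, with $c_2=\sqrt{2\kappa}/80$. ∎
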